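\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Necessary and sufficient conditions for optimal construction of
two-qubit gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cost of a quantum circuit is set mainly by its two-qubit gates. We give a
closed-form necessary and sufficient condition for a sequence of arbitrary
fixed two-qubit gates, interleaved with local gates, to simulate every
two-qubit gate. It holds exactly when the sequence can simulate CNOT, double
CNOT and the partial swaps. From it we obtain the minimum number of
applications in a universal two-qubit circuit for every elementary gate. The
condition proposed as necessary by Zhang, Ye and Guo turns out to be
sufficient but not necessary. For example, five $\sqrt{\rm SWAP}$ gates are
enough, and $22/27$ of the perfect entanglers need at most three applications.

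\medskip\noindent PACS number(s): 03.67.Lx, 03.67.-a
\end{abstract}
\maketitle

A quantum device usually offers accurate single-qubit gates and a few
two-qubit gates that are dictated by its Hamiltonian. Any entangling gate can
serve as the elementary gate \cite{Bremner}, but the number of applications
depends strongly on the choice. An arbitrary two-qubit operation takes three
Controlled-NOT (CNOT) gates \cite{Vidal}, two B gates \cite{ZhangB}, or three
$\sqrt{\rm iSWAP}$ gates \cite{Huang}. Controlled-unitary gates were treated
in Refs.~\cite{ZhangCU,XX}. For a general gate, Y.-S. Zhang, Ye and Guo
\cite{ZYG} proposed a necessary condition on the number of applications. They
left open its sufficiency, and also the case of different elementary gates in
one circuit.

The main advance since then is due to Peterson, Crooks and Smith \cite{PCS}.
They showed that the gates reachable with a given sequence are described by
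polytopes, whose inequalities come from the multiplicative eigenvalue problem.
Any particular sequence can thus be examined by computer. On this basis Lin
{\it et al.} \cite{Lin} mapped the gates that give SWAP in three applications,
and McKinney and Bishop \cite{GULPS} treated a given target by linear
programming. Circuits with two applications were studied further by Selvan and
Balakrishnan \cite{Selvan} and by Pawlowski \cite{Pawlowski}, and the analogous
covering problem for conjugacy classes of $SU(2)$ was solved by Jeffrey and
Mare \cite{JM}. To our knowledge, however, there has been no explicit
description of the universal sequences of length three or more, and no formula
for the number of applications of a general gate.

In this paper both are obtained (Theorems 3 and 5). The formula also corrects
the condition of Ref.~\cite{ZYG}. We then give the exact condition for
``at most $n$'' applications, $n\geq5$, where the number may depend on the
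target (Theorem 8).

We say that $U_1,\dots,U_n$ {\it simulates} $V$ if, up to a global phase,
\begin{equation}
V=K_0U_1K_1\cdots U_nK_n,\qquad K_i\in SU(2)\otimes SU(2). \label{circuit}
\end{equation}
The sequence is {\it universal} if it simulates every two-qubit gate. Each
gate is locally equivalent to one of the form \cite{KAK,Geom}
\[
U_d(c_1,c_2,c_3)=e^{i(c_1\sigma_x\otimes\sigma_x+c_2\sigma_y\otimes\sigma_y
+c_3\sigma_z\otimes\sigma_z)},\qquad \frac\pi4\geq c_1\geq c_2\geq|c_3| .
\]
We need the version of this fact that keeps track of the phase \cite{PCS}. For
$U\in SU(4)$, the eigenvalues of
$U(\sigma_y\otimes\sigma_y)U^T(\sigma_y\otimes\sigma_y)$ can be written
uniquely as $e^{2\pi i\alpha_k}$ with
$\alpha_1\geq\dots\geq\alpha_4\geq\alpha_1-1$ and $\sum\alpha_k=0$. The
{\it point} $t=(t_1,t_2,t_3)$ of $U$ is defined by
\begin{equation}
4\alpha=(t_1+t_2-t_3,\ t_1-t_2+t_3,\ -t_1+t_2+t_3,\ -t_1-t_2-t_3).
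\end{equation}
It determines $U$ up to factors in $SU(2)\otimes SU(2)$ on both sides. It
ranges over the tetrahedron
$\Delta=\{t_1\geq t_2\geq|t_3|,\ t_1+t_2\leq2\}$ with vertices
\[
v_0=(0,0,0),\quad v_1=(1,1,-1),\quad v_2=(2,0,0),\quad v_3=(1,1,1),
\]
and $U_d(\pi t/4)$ has the point $t$. Vertex indices are taken modulo 4.

Multiplying the eigenvalues by $-i$ gives the map
$\rho t=(1-t_3,1-t_2,t_1-1)$, which sends $v_j$ to $v_{j+1}$. Multiplication of
$U$ by a SWAP gate of determinant one acts as $\rho^{\pm1}$, and $U\to iU$
acts as $\rho^2$. So {\it one gate is represented by the two points $t$ and
$\rho^2t=(2-t_1,t_2,-t_3)$}. Local gates are at $v_0,v_2$ and SWAP is at
$v_1,v_3$. CNOT is at $(v_0+v_2)/2$ and the double CNOT (DCNOT) is at
$(v_1+v_3)/2$. The partial swaps ${\rm SWAP}^\tau$, $-1\leq\tau\leq1$, fill
the four edges $v_jv_{j+1}$.

Our starting point is the following known result.

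{\it Lemma 1}. Let $U_1,\dots,U_n\in SU(4)$ have points $u_k$ and vectors
$\alpha^{(k)}$, and let $\Pi\subset\Delta$ be the set of points of the
products in Eq.~(\ref{circuit}). A point with vector $\alpha$ belongs to $\Pi$
if and only if
\begin{equation}
\sum_{i\in I}\alpha_i\leq d+\sum_{k=1}^n\sum_{i\in I_k}\alpha^{(k)}_i
\label{AW}
\end{equation}
whenever $I,I_1,\dots,I_n$ are subsets of $\{1,2,3,4\}$ of equal size
$\ell\in\{1,2,3\}$ such that $Q^d[I]$ occurs in $[I_1]\cdots[I_n]$. The product
is taken in the small quantum cohomology ring of the Grassmannian
${\rm Gr}(\ell,4)$. Here $Q$ is the quantum parameter, of degree 4, and
$[\{i_1<\dots<i_\ell\}]$ is the Schubert class of the partition
$(i_\ell-\ell,\dots,i_1-1)$.

Agnihotri and Woodward, and Belkale \cite{AWB}, proved that these inequalities
describe the spectra of products of special unitary matrices with given
spectra. That two-gate circuits give the same spectra is shown in
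Ref.~\cite{PCS} from a theorem of Falbel and Wentworth \cite{FW}. The case of
$n$ gates follows by induction, since a partial product is determined by its
point up to local gates.

We first rewrite Lemma 1. Put $t=\sum w_jv_j$ with $w_j\geq0$, $\sum w_j=1$,
and define
\begin{equation}
\begin{aligned}
f_j&=3w_{j+1}+2w_{j+2}+w_{j+3}, &\qquad g_j&=w_{j+1}+2w_{j+2}+3w_{j+3},\\
h_j&=w_{j+1}+2w_{j+2}+w_{j+3}, & s_j&=w_{j+1}+w_{j+3}.
\end{aligned}
\end{equation}
In terms of $t$ these functions are
\begin{equation}
\begin{array}{c|c@{\qquad}c@{\qquad}c@{\qquad}c}
j&0&1&2&3\\ \hline
f_j&t_1+t_2-t_3&1+t_1-t_2+t_3&2-t_1+t_2+t_3&3-t_1-t_2-t_3\\
g_j&t_1+t_2+t_3&3-t_1-t_2+t_3&2-t_1+t_2-t_3&1+t_1-t_2-t_3\\
h_j&t_1&1+t_3&2-t_1&1-t_3\\
s_j&t_2&1-t_2&t_2&1-t_2
\end{array}
\label{table}
\end{equation}
We have $f_{j+1}(\rho t)=f_j(t)$, and likewise for $g,h,s$. On $\Delta$,
\begin{equation}
0\leq s_j\leq h_j\leq f_j,g_j\leq3h_j,\qquad
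f_j+g_{j+1}=3,\qquad h_j+h_{j+2}=2. \label{rel}
\end{equation}
An upper bound is called {\it trivial} if it follows from $f_j,g_j\leq3$,
$h_j\leq2$ or $s_j\leq1$.

{\it Lemma 2}. A point $t\in\Delta$ belongs to $\Pi$ if and only if, for every
word $(j_1,\dots,j_n)\in\mathbb{Z}_4^n$ with sum $J$ and all $k\neq l$,
\begin{align}
\varphi_J(t)&\leq\sum_i\varphi_{j_i}(u_i)\qquad(\varphi=f,g,h), \label{one}\\
s_J(t)&\leq s_{j_k}(u_k)+\sum_{i\neq k}h_{j_i}(u_i), \label{two}\\
h_{J\pm1}(t)&\leq1+s_{j_k}(u_k)+s_{j_l}(u_l)+\sum_{i\neq k,l}h_{j_i}(u_i).
\label{three}
\end{align}

{\it Proof}. Let $W_I=\deg[I]+4\sum_{i\in I}\alpha_i$. Since
$4d+\deg[I]=\sum\deg[I_k]$, Eq.~(\ref{AW}) reads
$W_I(t)\leq\sum W_{I_k}(u_k)$, and we may set $Q=1$. The products are given by
quantum Schubert calculus \cite{Bertram}.

For $\ell=1,3$ the four classes form a cyclic group. The class of degree $j$
has $W=f_j$ and $W=g_{-j}$ respectively. This gives Eq.~(\ref{one}) for $f$
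and $g$.

For $\ell=2$, put $(e_0,e_1,e_2,e_3)=([12],[23],[34],[14])$, $o_0=o_2=[13]$ and
$o_1=o_3=[24]$. Then $e_j$ has $W=2h_j$, $o_j$ has $W=1+2s_j$, and
\[
e_ie_j=e_{i+j},\qquad e_io_j=o_{i+j},\qquad o_io_j=e_{i+j+1}+e_{i+j-1}.
\]
Products with zero, one and two factors $o$ give Eq.~(\ref{one}) for $h$,
Eq.~(\ref{two}) and Eq.~(\ref{three}). With more such factors, $1+2s_j$ is
bounded by a number $\geq3$ or $2h_j$ by a number $\geq4$, which is trivial.
$\square$

The sequence is universal exactly when $\Pi\cup\rho^2\Pi=\Delta$. This is
weaker than $\Pi=\Delta$, and it cannot be tested at the vertices alone. To
decide it, define
\begin{equation}
F_j=\min_{j_1+\dots+j_n\equiv j}\ \sum_if_{j_i}(u_i),
\end{equation}
and define $G_j,H_j$ in the same way from $g,h$. Appending a gate with point
$u$ replaces $F_j$ by $\min_i[F_{j-i}+f_i(u)]$, so these twelve numbers take
$O(n)$ operations. Put
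\begin{gather}
p_m=3-G_{m+1},\qquad q_m=3-F_{m-1},\qquad r_m=2-H_{m+2},\\
\xi_m=\max\{0,p_m,q_m/3,r_m\},\qquad \eta_m=\max\{0,p_m/3,q_m,r_m\}.
\end{gather}
Finally let $s(u)=\min_js_j(u)$ and $h(u)=\min_jh_j(u)$.

{\it Theorem 3}. For any two-qubit gates $U_1,\dots,U_n$, $n\geq2$, the
following are equivalent.

(a) The sequence is universal.

(b) The sequence simulates CNOT, DCNOT and all partial swaps.

(c) For all $k\neq l$ and all $m\in\mathbb{Z}_4$,
\begin{gather}
s(u_k)+s(u_l)+\sum_{i\neq k,l}h(u_i)\geq1, \label{c1}\\
\xi_m\xi_{m+2}=0,\qquad \xi_m+\eta_{m+1}\leq1. \label{c2}
\end{gather}

{\it Proof}. If Eq.~(\ref{c1}) holds, then Eq.~(\ref{three}) is trivial, and so
is Eq.~(\ref{two}) because $h\geq s$. By Eq.~(\ref{rel}), $\Pi$ is then
$\Delta$ with the four sets
\[
O_m=\{f_m<p_m\}\cup\{g_m<q_m\}\cup\{h_m<r_m\}
\]
removed. The set $O_m$ is empty if $\xi_m=0$, and contains $v_m$ otherwise.
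Evaluating $f_m,g_m,h_m$ on the edges gives, for $0\leq\tau\leq1$,
\begin{equation}
(1-\tau)v_m+\tau v_{m-1}\in O_m\iff\tau<\xi_m,\qquad
(1-\tau)v_m+\tau v_{m+1}\in O_m\iff\tau<\eta_m. \label{edge}
\end{equation}

Clearly (a) implies (b). Assume (b). If Eq.~(\ref{c1}) failed,
Eq.~(\ref{three}) would give $h_{J+1},h_{J-1}<2$ on $\Pi$ for some $J$. Since
$h_j(v_{j+2})=2$, both $v_{J+3}$ and $v_{J+1}$ would lie outside $\Pi$, and
the identity or SWAP could not be simulated. So Eq.~(\ref{c1}) holds. For the
same reason $\xi_m\xi_{m+2}=0$.

The points of CNOT and DCNOT are fixed by $\rho^2$, so both lie in $\Pi$. At
$(v_m+v_{m+2})/2$ we have $f_m=g_m=h_m=1$. Hence $p_m,q_m,r_m\leq1$, and
$\xi_m,\eta_m\leq1$. If $\xi_m+\eta_{m+1}>1$, we can therefore choose
$\tau\in(0,1)$ with $1-\eta_{m+1}<\tau<\xi_m$. By Eq.~(\ref{edge}),
\[
t=(1-\tau)v_m+\tau v_{m-1}\in O_m,\qquad
\rho^2t=\tau v_{m+1}+(1-\tau)v_{m+2}\in O_{m+1}.
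\]
This partial swap is not simulated, a contradiction. So (c) holds.

Now assume (c), which includes $p_m,q_m,r_m\leq1$. Suppose that some gate is
not simulated. Then $t\in O_m$ and $\rho^2t\in O_{m'}$ for some $t,m,m'$.
Exchanging the two points if necessary, we may take $m'-m\in\{0,1,2\}$.
The case $m'=m+2$ contradicts $\xi_m\xi_{m+2}=0$. The case $m'=m$ is
impossible because $h_m<1$ on $O_m$, while $h_m(t)+h_m(\rho^2t)=2$. Let
$m'=m+1$. Since $g_m/3\leq h_m\leq f_m$, we have $g_m<3\xi_m$ throughout $O_m$.
In the same way $f_{m+1}<3\eta_{m+1}$ throughout $O_{m+1}$. Thus
\[
3=g_m(t)+f_{m-1}(t)=g_m(t)+f_{m+1}(\rho^2t)<3(\xi_m+\eta_{m+1})\leq3,
\]
which is impossible. $\square$

We turn to $n$ applications of one entangling gate $U_d(c_1,c_2,c_3)$.
Universality is unchanged by complex conjugation, which reverses the sign of
$c_3$ up to local equivalence. As observed in Ref.~\cite{ZYG}, it is also
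unchanged when the gate is multiplied by SWAP, because SWAP can be moved
through local gates. So we may replace the gate by the one with the
{\it reduced point}
\begin{equation}
u=(x,y,z)=
\begin{cases}
\frac4\pi\,(c_1,\ c_2,\ |c_3|), & c_2\leq\frac\pi8,\\[2pt]
\frac4\pi\,(\frac\pi4-|c_3|,\ \frac\pi4-c_2,\ \frac\pi4-c_1), & c_2>\frac\pi8.
\end{cases}
\end{equation}
It satisfies $1\geq x\geq y\geq z\geq0$, $y\leq\frac12$ and $x>0$. Put
\begin{equation}
a=x+y-z,\qquad b=x+y+z,\qquad \bar b=1+x-y-z .
\end{equation}
Then $x\leq a\leq2x$, $a\leq b\leq3x$, $\bar b\geq a$ and
$\bar b\geq1-z\geq\frac12$. Write $\Pi_n$ for the set $\Pi$ of $n$ copies of
$u$. The word $(0,\dots,0)$ shows that
\begin{equation}
\Pi_n\subset D_n=\{t\in\Delta:\ f_0\leq na,\ g_0\leq nb,\ h_0\leq nx\}.
\end{equation}
These three inequalities are the majorization conditions known from
continuous evolution \cite{Hami}.

{\it Lemma 4}. For $n\geq3$, $\Pi_n$ is the part of
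$D_n\cap\{g_{-n}\leq n\bar b\}$ on which
\begin{equation}
\begin{aligned}
f_1&\leq1+nx+(n-2)(y-z), &\qquad g_3&\leq1+nx+(n-2)(y+z),\\
f_2&\leq2+nx+(n-4)(y-z), & g_2&\leq2+nx+(n-4)(y+z),\\
f_2&\leq2+2y+(n-2)a, & g_2&\leq2+2y+(n-2)b,\\
h_1&\leq1+(n-1)x+z, & h_3&\leq1+(n-1)x-z,\\
h_1,h_3&\leq1+2y+(n-2)x, & s_0&\leq y+(n-1)x,
\end{aligned}
\label{list}
\end{equation}
and, if $n=3$, also
\begin{equation}
f_3\leq3+a-2z,\quad g_0\leq4+x-y-3z,\quad h_2\leq2+x-2z,\quad h_1\leq3-3z.
\label{extra}
\end{equation}
For $n\geq4$ the inequalities (\ref{list}) are redundant.

{\it Proof}. We discard the words of Lemma 2 that give trivial bounds. In this
step all functions are evaluated at $u$, by Eq.~(\ref{table}).

For $f$ we have $f_1,f_2,f_3\geq1$ and $f_0+f_2,\ f_0+f_3\geq2$. Besides the
zero word, this leaves the words whose nonzero letters are $1$, $11$, $2$ or
$3$. The last gives $3+(n-2)a-2z$, which is trivial for $n\geq4$.

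For $g$ we have $g_1,g_2\geq1$ and $g_0+g_1,\ g_1+g_3\geq3$, so the letter 1 is
excluded. Next, $g_0+g_2,\ g_2+g_3\geq2$ and $g_0+g_2+g_3=3+a$. So the letter
2 occurs at most once, and then the other letters are all 0 or all 3. The
latter word gives $3-2z+(n-2)\bar b$, which is trivial for $n\geq4$. Since
$g_0+3g_3\geq3$, a remaining word in the letters 0 and 3 contains the letter 3
exactly $0$, $1$, $2$ or $n$ times.

For $h$ we have $h_1,h_2\geq1$, $h_3\geq\frac12$ and $h_0+h_2=h_1+h_3=2$. So
the letter 2 is excluded, and a letter 1 can be accompanied only by zeros.
Since $h_0+h_3\geq1$, words with two or more letters 3 are trivial for
$n\geq4$.

In Eqs.~(\ref{two}) and (\ref{three}), every term $s_j$ or $h_j$ is at least
$y$, and is at least $1-y$ unless it is $s_0=s_2$ or $h_0$. So only the zero
word is needed. The words that remain give exactly the stated list.

Now let $n\geq4$ and $t\in D_n$. From $t_1\geq t_2\geq|t_3|$ we get
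\[
t_1\leq nx,\quad t_2\leq\frac{n(x+y)}2,\quad
-\frac{na}3\leq t_3\leq\frac{nb}3,\quad
f_1,g_3\leq1+t_1,\quad f_2,g_2\leq2+|t_3|.
\]
Then Eq.~(\ref{list}) follows from $x\leq a\leq b\leq3x$ and
\[
\frac{nb}3\leq2y+(n-2)x,\quad \frac{nb}3\leq(n-1)x+z,\quad
\frac{na}3\leq(n-1)x-z,\quad \frac{n(x+y)}2\leq y+(n-1)x .
\]
These four linear inequalities hold at $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$,
which generate the cone $x\geq y\geq z\geq0$. $\square$

{\it Theorem 5}. For an entangling gate with reduced point $(x,y,z)$, let
\begin{equation}
T=\max\left\{\frac2{x+y-z},\ \frac3{x+y+z},\ \frac6{4x+y-z}\right\}.
\end{equation}
Then $n$ applications of the gate are universal if and only if
\[
\begin{array}{ll}
n=2: & (x,y,z)=(1,\tfrac12,0),\ \text{which is the B gate};\\[3pt]
n=3: & a\geq\tfrac23,\quad b\geq1,\quad x\geq\min\{y+z,\tfrac23\},\quad
\text{and either }z\leq\tfrac13\text{ or }a\geq1;\\[3pt]
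n=4: & T\leq4\ \text{and}\ \bar b\geq\tfrac34;\\[3pt]
n\geq5: & T\leq n .
\end{array}
\]
In particular, the minimum number of applications is $\lceil T\rceil$ if
$T>4$. Otherwise it is the first $n\in\{2,3,4,5\}$ whose condition holds.

{\it Proof}. We first show that
\begin{equation}
D_n\cup\rho^2D_n=\Delta\quad\Longrightarrow\quad n\geq T. \label{nec}
\end{equation}
The point $(1,1,0)$ is fixed by $\rho^2$, so $na\geq2$, and hence $nx\geq1$.
One of $v_1,v_3$ lies in $D_n$. Since $f_0(v_1)=g_0(v_3)=3$ and $a\leq b$, we
get $nb\geq3$. If $n(3x+a)<6$, choose $\tau$ with $na/3<\tau<2-nx\leq1$. Then
$(\tau,\tau,-\tau)$ has $f_0>na$, and its image $(2-\tau,\tau,\tau)$ under
$\rho^2$ has $h_0>nx$. This proves Eq.~(\ref{nec}), so $n\geq T$ is necessary
for every $n$.

Let $n\geq4$. If $n=4$ and $\bar b<\frac34$, then $f_0\leq4a<3$ and
$g_0\leq4\bar b<3$ on $\Pi_4$, so SWAP is not simulated. Conversely, assume
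the stated condition. The bound $g_0\leq nb$ is trivial. So is
$g_{-n}\leq n\bar b$, except for $n=5$, where it holds whenever
$g_3\leq\frac52$. By Lemma 4, $\Pi_n$ contains every point with
\[
f_0\leq na,\qquad h_0\leq nx,\qquad g_3\leq\tfrac52,
\]
where $na\geq2$ and $nx\geq1$. This includes $(1,0,0)$, $(1,1,0)$ and
$(\tau,\tau,\tau)$ for $0\leq\tau\leq1$. It includes $(\tau,\tau,-\tau)$ if
$3\tau\leq na$. If $3\tau>na$, it includes the equivalent point
$(2-\tau,\tau,\tau)$, where $f_0\leq2$, $h_0<2-na/3\leq nx$ and
$g_3=3-3\tau<1$. So condition (b) of Theorem 3 holds.

Let $n=3$. By Eq.~(\ref{nec}) we may assume $a\geq\frac23$ and $b\geq1$. Then
Eq.~(\ref{c1}), which reads $2y+\min\{x,1-z\}\geq1$, holds. Among the bounds
of Lemma 4, $b\geq1$ makes trivial both bounds on $f_2$, and also
$g_0\leq3b$, $g_2\leq2+2y+b$ and $h_1\leq1+2x+z$. So the positive parts of
$p_m,q_m,r_m$ are those of
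\[
\begin{array}{c|c@{\qquad}c@{\qquad}c@{\qquad}c}
m&0&1&2&3\\ \hline
p_m&3(y+z-x)&1-3x+y+z&2-3x-y-z&3z-1-x+y\\
q_m&3z-x-y&3(1-a)&2-3x-y+z&0\\
r_m&2z-x&1-2x+z&2-3x&3z-1
\end{array}
\]
Using $x\geq y\geq z\geq0$ and writing $(\cdot)_+$ for the positive part, we
find
\[
\xi_0=3\eta_0=3(y+z-x)_+,\quad \eta_1=3\xi_1=3(1-a)_+,\quad
\xi_2=\eta_2=(2-3x)_+,\quad \xi_3=\eta_3=(3z-1)_+ .
\]
The equations $\xi_0\xi_2=\xi_1\xi_3=0$ are the last two conditions stated for
$n=3$. It remains to see that they imply $\xi_m+\eta_{m+1}\leq1$. If $a\geq1$,
then $x\geq\frac12+z\geq y+z$, so $\xi_0=\xi_1=0$ and
$\xi_2,\xi_3\leq\frac12$, which suffices. If $a<1$, then $z\leq\frac13$ and
$\xi_3=0$, and there are two cases. For $x\geq y+z$ we have
$x\geq b/2\geq\frac12$, so $\xi_0=0$, $\xi_1\leq\frac13$ and
$\xi_2\leq\frac12$. For $x<y+z$ we have $x\geq\frac23$, so $\xi_2=0$ and
$\xi_0+\eta_1=3-6(x-z)\leq1$. In both cases all four inequalities follow.

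Let $n=2$. Equation (\ref{c1}) gives $y=\frac12$, and $2b\geq3$ gives
$x+z\geq1$. On $\Pi_2$ we have $h_0\leq2x$ and $h_2\leq2-2z$, so simulating
the identity requires $x=1$ or $z=0$. In either case $x=1$. The words $(0,3)$
and $(2,3)$ now give $h_3,h_1\leq2-z$, so simulating SWAP requires $z=0$. Two
B gates are universal by Ref.~\cite{ZhangB}. $\square$

The case $n=2$ confirms the uniqueness of the B gate stated in Ref.~\cite{ZYG};
see also Ref.~\cite{Pawlowski}. For general $n$, Theorem 4 of that paper (in
the arXiv version) states that universality requires $nP\geq3\pi/4$, where
\begin{equation}
P=\min\left\{c_1+c_2-|c_3|,\ \frac\pi4+c_1-c_2-|c_3|\right\}=\frac\pi4\,a .
\end{equation}
This is $na\geq3$. Since $T\leq3/a$ and $\bar b\geq a$, it implies our
condition for $n\geq4$. For $n=3$ it is the case $a\geq1$ above, and for $n=2$
it forces the B gate. So it is {\it sufficient} for every $n$, which answers
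the question left there. It is also necessary when $z=0$, because then
$T=3/a$.

It is not necessary in general. The argument in Ref.~\cite{ZYG} requires the
neighborhoods of both $v_1$ and $v_3$ to satisfy the majorization conditions.
But these neighborhoods are exchanged by $\rho^2$ and represent the same gates,
so one of them is enough. For ${\rm SWAP}^\tau$ with $0<\tau\leq\frac12$ we
have $x=y=z=\tau$, and the minimum number of applications is
\begin{equation}
\max\{5,\lceil2/\tau\rceil\}
\end{equation}
rather than $\lceil3/\tau\rceil$. In particular $\sqrt{\rm SWAP}$ needs exactly
five applications, not six. The gate
$U_d(\frac\pi6,\frac\pi{24},\frac\pi{24})$ needs three instead of five,
although it is not even a perfect entangler. The fraction one half found in
Ref.~\cite{ZYG} for perfect entanglers changes as follows.

{\it Corollary 6}. Measured by Euclidean volume in $(c_1,c_2,c_3)$, exactly
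$22/27$ of the perfect entanglers are universal with three applications.

{\it Proof}. The perfect entanglers are given by $c_1+c_2\geq\frac\pi4$ and
$c_2+|c_3|\leq\frac\pi4$ \cite{KAK,Geom}, that is, by $x+y\geq1$. Apart from
boundaries, the reduction is four-to-one with a constant Jacobian. The reduced
region has volume $\int_0^{1/2}y^2dy=\frac1{24}$, and in it $b\geq1$ and
$a\geq1-z$. By Theorem 5, the gates that fail are those with $z>\frac13$,
$a<1$, and those with $z\leq\frac13$, $x<\min\{y+z,\frac23\}$. Their volumes
are
\[
\int_{1/3}^{1/2}z\left(\tfrac12-z\right)dz=\frac7{1296},\qquad
\int_{1/2}^{2/3}\!dx\int_{1-x}^{1/2}\!\left(\tfrac13-x+y\right)dy
=\frac3{1296}.
\]
Together they make up $5/27$ of the region. $\square$

It was conjectured in Ref.~\cite{ZYG} that $P$ measures the ability of a gate
to build a universal circuit. By Theorem 5, $P$ does not determine the number
of applications, but it determines $T$ within a factor $3/2$, since
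$2/a\leq T\leq3/a$. For different gates it gives a sharp additive guarantee.

{\it Corollary 7}. Every sequence with $\sum_kP(U_k)\geq\pi$ is universal. The
constant $\pi$ cannot be lowered.

{\it Proof}. Replace each gate by its reduced form. This changes neither
$P$, nor $s$, nor $h$, nor the minimum of all $f_j$ and $g_j$. By
Eq.~(\ref{table}) that minimum is $a_k=4P(U_k)/\pi$, and moreover
$a_k\leq2h(u_k)$ and $a_k\leq1+s(u_k)$. These three facts therefore hold for
the original gates. If $\sum a_k\geq4$, then $F_j,G_j\geq4$ and $H_j\geq2$, so
all $\xi_m,\eta_m$ vanish. The left side of Eq.~(\ref{c1}) is at least
$s(u_k)+s(u_l)+(4-a_k-a_l)/2\geq1$. So Theorem 3 applies.

On the other hand, take two CNOT gates and two gates with point $(x,x,0)$,
$x<\frac12$. They violate Eq.~(\ref{c1}), while $\sum a_k=2+4x$ is arbitrarily
close to 4. $\square$

So far the number of applications has been the same for all targets. A shorter
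circuit may reach gates that a longer one misses, so allowing the number to
vary is a different problem. In it, a gate and its product with SWAP are no
longer equivalent.

{\it Theorem 8}. Let $n\geq5$ and $\epsilon=1-(n-1)x$. Every two-qubit gate can
be simulated with {\it at most} $n$ applications of the entangling gate
$U_d(c_1,c_2,c_3)$ if and only if
\[
\begin{array}{ll}
c_2\leq\frac\pi8: & n\geq T;\\[3pt]
c_2>\frac\pi8,\ \epsilon\leq0: & (2n-1)a\geq3;\\[3pt]
c_2>\frac\pi8,\ \epsilon>0:\quad & na\geq2,\quad nb\geq2+\epsilon,\quad
n(a+2x)\geq4+\epsilon .
\end{array}
\]

{\it Proof}. The sets $D_m$ increase with $m$, so the first case follows from
Eq.~(\ref{nec}) and Theorem 5.

Let $c_2>\frac\pi8$. Up to complex conjugation, $m$ applications reach
$\rho^m\Pi_m\cup\rho^{m+2}\Pi_m$. After applying $\rho^{-n}$, the question is
whether $\Delta$ is covered by the sets $\rho^j\Pi_m$ with $m\leq n$ and
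$j\equiv n-m\pmod2$. These lie in $\rho^jD_n$ for even $j$ and in
$\rho^jD_{n-1}$ for odd $j$, where
$\rho^jD_m=\{f_j\leq ma,\ g_j\leq mb,\ h_j\leq mx\}$.

We first prove necessity. Let $\epsilon\leq0$, so that $(n-1)a\geq1$. If
$(2n-1)a<3$, there is $\tau\in(0,1)$ with $na-1<\tau<2-(n-1)a$. The point
$(1,\tau,0)$ has $f_0=f_2=1+\tau$ and $f_1=f_3=2-\tau$, so it is not covered.

Let $\epsilon>0$. A point with $|t_3|<\epsilon$ has $h_1,h_3>(n-1)x$, so it
must lie in $D_n\cup\rho^2D_n$. The point $(1,1,0)$ gives $na\geq2$, and hence
$nx\geq1$. The points $(1,1,\delta)$ with $0\leq\delta<\epsilon$ have
$g_0=f_2=2+\delta$, which gives $nb\geq2+\epsilon$. Next,
$\epsilon\leq2-nx\leq1$. A point $(\tau,\tau,-\delta)$ with
$0\leq\delta\leq\tau<2-nx$ and $\delta<\epsilon$ has $h_2>nx$, so it must
satisfy $f_0=2\tau+\delta\leq na$. In the limit,
$n(a+2x)\geq4+\epsilon$.

For sufficiency we may assume $T>n\geq5$, by Theorem 5. Then $z<\frac25$,
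because $zT\leq2$, and so $\bar b>\frac35$. Lemma 4, together with
$\bar b\geq a$ when $n-1=4$, gives
\[
\Pi_n=D_n,\qquad \Pi_{n-1}\supset\{f_0,g_0\leq(n-1)a,\ h_0\leq(n-1)x\}.
\]
Both versions of the hypothesis imply $nx\geq1$ and $(2n-1)a\geq3$.

Suppose $|t_3|\geq\epsilon$. Choose an even index at which $h\leq1$ and an odd
index at which $h=1-|t_3|\leq(n-1)x$. They are adjacent modulo 4; call them
$j$ and $j+1$ in the appropriate order. If $t$ were not covered, then
\[
\max\{f_j,g_j\}+\max\{f_{j+1},g_{j+1}\}>(2n-1)a\geq3 .
\]
This is impossible, since $h_j,h_{j+1}\leq1$ and
\[
f_j+g_{j+1}=3,\quad f_j+f_{j+1}=1+2h_j,\quad g_j+g_{j+1}=1+2h_{j+1},\quad
g_j+f_{j+1}=2h_j+2h_{j+1}-1 .
\]

Suppose $|t_3|<\epsilon$. Applying $\rho^2$ if necessary, we take $t_1\leq1$.
Then $g_0\leq2+\epsilon\leq nb$ and $h_0\leq nx$, so $t\in D_n$ unless
$f_0>na$. In that case $t_3<0$ and $2t_1+\epsilon>na\geq4+\epsilon-2nx$. The
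point $\rho^2t=(2-t_1,t_2,|t_3|)$ then has $h_0<nx$, $f_0\leq2$ and
$g_0\leq2+\epsilon$, so it lies in $D_n$. $\square$

For example, $U_d(\frac\pi4,\frac\pi4,\frac\pi4(1-x))$ has reduced point
$(x,0,0)$. For small $x$, a universal circuit needs $\lceil3/x\rceil$
applications. If the number may depend on the target, the worst case is only
$\lceil3/(2x)+1/2\rceil$. The saving has the same origin as the use of mirror
gates in compilation \cite{Mirror}.

In summary, the universality of any sequence of fixed two-qubit gates is
decided by explicit inequalities, or equivalently by testing CNOT, DCNOT and
the partial swaps. For one repeated gate this gives the minimum length of a
universal circuit in all cases. The set $D_n$ is what the Hamiltonian of the
reduced gate reaches in the time of $n$ gates when unlimited fast local control
is allowed \cite{Hami}. Equation (\ref{nec}) and Theorem 5 therefore show that,
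for $n\geq5$, dividing this time into $n$ equal pulses loses nothing in the
worst case.

Two questions are not settled here. Our proofs show that the required local
gates exist but give no closed formula for them; they can be sought
numerically as in Ref.~\cite{GULPS}. Also, Theorem 8 does not cover $n=3$ and
$n=4$.

\end{document}
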